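\documentclass[letterpaper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\pb}{p_\bullet}
\newcommand{\pc}{p_\circ}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\cl}[1]{\lceil #1\rceil}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}

\title{Slowdown Probabilities for Random Walks on Conservative Particle Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a random walk on $\Z$ whose drift depends on whether it stands on a particle of the symmetric exclusion process, or of a Poisson system of independent random walks. It has been known since 2010 that such walks can be slowed down at subexponential cost, but the size of this cost has remained open.

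We show that if the two local drifts have opposite signs, then at every non-critical density the averaged probability of a linear slowdown up to time $n$ is $\exp\{-\Theta(\sqrt n)\}$, whereas the quenched probability decays exponentially. For independent particles we find the constant: if the speed is $v>0$ and $0\le u<v$, then $\P(X_n\le un)=\exp\{-(K+o(1))\sqrt{(1-u/v)n}\}$, where $K$ is given by a variational formula involving Brownian local time. We also treat the case where vacant sites carry no drift, and we obtain the second-order term of $\ln\P(X_{2n}=0)$ when they carry the weaker of two positive drifts.
\end{abstract}

\section{Introduction.}

Suppose that a nearest neighbor walk on $\Z$ has i.i.d.\ steps with mean $v>0$. By Cram\'er's theorem, the probability that it is to the left of $un$ at time $n$, where $0\le u<v$, is exponentially small. A static random environment with drifts of both signs contains traps, and these change the picture. The averaged probability then decays polynomially \cite{DPZ}, and the quenched probability decays like a stretched exponential \cite{GZ}. If the environment is refreshed quickly in time, the traps dissolve and exponential decay returns \cite{AHR}.

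Environments made of diffusing particles lie between these extremes, because a conserved quantity relaxes slowly. How unlikely is a slowdown there, and is the answer the same for the quenched and the averaged law?

We consider the two standard environments $\eta=(\eta_t(x))$. Both are stationary and defined for all positive and negative times.
\begin{itemize}
\item[(E)] \emph{Exclusion.} The $\eta_0(x)$ are i.i.d.\ Bernoulli with mean $\rho\in(0,1)$, and the contents of neighboring sites are swapped at a fixed positive rate.
\item[(P)] \emph{Independent particles.} The $\eta_0(x)$ are i.i.d.\ Poisson with mean $\rho>0$. At integer times each particle independently moves by $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$.
\end{itemize}
Put $\w_t(x)=\pb$ if $\eta_t(x)\ge1$, and $\w_t(x)=\pc$ otherwise. Let $U_{x,t}$, $x,t\in\Z$, be i.i.d.\ uniform on $[0,1]$ and independent of $\eta$. A walk that is at $x$ at time $t$ steps to $x+1$ if $U_{x,t}\le\w_t(x)$, and to $x-1$ otherwise. This defines a walk from every space-time point, and $(X_n)$ is the one from $(0,0)$. We write $P^\rho$ for the law of $\eta$, $P_\eta$ for the \emph{quenched} law of the walk given $\eta$, and $\P^\rho$ for the joint, or \emph{averaged}, law. The superscript is dropped when it equals $\rho$.

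\begin{asm}\label{ell}
$\pb,\pc\in(0,1)$ and $\pb\ne\pc$.
\end{asm}

Let $s=\pm1$ be the sign of $\pb-\pc$. Walks driven by the same uniform variables are monotone:
\begin{equation}\label{mono}
\text{if $s\eta\le s\eta'$ and $x'-x\in\{0,2,4,\dots\}$, then $X\le X'$ at all times,}
\end{equation}
where $X$ runs in $\eta$ from $(x,t)$ and $X'$ runs in $\eta'$ from $(x',t)$.

The typical behavior is known. In both models there is a critical density $\rho_c$, possibly an endpoint of the range of densities, such that for every $\rho\ne\rho_c$,
\begin{equation}\label{LLN}
X_n/n\to v(\rho)\ \text{ in $\P^\rho$-probability},\qquad \operatorname{sign}v(\rho)=s\cdot\operatorname{sign}(\rho-\rho_c).
\end{equation}
The law of large numbers is due to Hil\'ario, Kious and Teixeira \cite{HKT}. Their result allowed an interval of densities with zero speed, which was ruled out by Conchon-Kerjan, Kious and Rodriguez \cite{CKR}. In model (P), if $\pb\neq\frac12$ then $v(\rho)$ has the sign of $2\pb-1$ for large $\rho$ \cite{HHSST}. Up to a reflection of $\Z$, our second assumption excludes only the critical density.

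\begin{asm}\label{bal}
$\rho\ne\rho_c$ and $v:=v(\rho)>0$.
\end{asm}

Much less is known about slowdowns. Avena, den Hollander and Redig \cite{AHR} proved, for a continuous time walk on (E), that staying near the origin has subexponential averaged cost. In the other direction, \cite{HHSST} gives an upper bound $\exp\{-c(\ln n)^\gamma\}$, $\gamma>1$, for (P) at high density. Estimates of the same type appear in \cite{HKT} and, for particles with a drift, in \cite{CP}. The explicit large deviation principle of \cite{AJV} concerns a different regime, in which the particles are sped up with the scaling parameter. To our knowledge, the order of $\ln\P(X_n\le un)$ has not been determined for either model.

We answer this question, using the classification that is customary for static environments. In the \emph{nestling} case the two drifts have opposite signs. Then $-\ln\P(X_n\le un)$ is of order $\sqrt n$ in both models, and the quenched probability is exponentially small (Theorem \ref{order}). For (P) we prove that
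\[
\P(X_n\le un)=\exp\Big\{-(K+o(1))\sqrt{(1-u/v)\,n}\Big\},
\]
where $K$ depends on $\pb$ and $\pc$ only through $\rho_c$ (Theorem \ref{exact}). In the \emph{marginally nestling} case $\pc=\frac12<\pb$ the same holds with $K=2\rho/\sqrt\pi$ (Theorem \ref{marg}). In the \emph{non-nestling} case $\frac12<\pc<\pb$ the return probability is exponentially small, with a correction of order $\sqrt n$ in the exponent (Theorem \ref{nonn}). For (E) we obtain all of these orders, but not the constants.

In the non-nestling case we use an idea from the work of Gantert and Peterson \cite{GP} on bridges in a static environment. They tilt the environment until its slowest sites become fair, and they control the density of the tilt by an exponential of a number of visits. What remains is a confinement problem with subexponential cost. We apply their tilt to the walk. The tilt in the nestling case has a similar form: we tilt each \emph{particle} by an exponential of its number of visits to the origin, just enough to make the density there critical. The walk is then held back at no further cost.

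The main work is to show that no strategy is cheaper. This rests on a multi-scale estimate that loses only a constant factor in the exponent (Proposition \ref{multi}). Its block counting follows Kesten and Sidoravicius \cite{KS}; see also Stauffer \cite{St}. The scale $\sqrt n$ is the one known for occupation times of a fixed site \cite{CG,La} and for survival among moving traps \cite{DGRS}.

Sections \ref{secI} and \ref{secK} deal with the nestling case, first the order of decay and then the constant. The other two cases follow in Sections \ref{secII} and \ref{secIII}, and Section \ref{secF} contains a conjecture for the exclusion process.

Some notation is common to all sections. A single particle trajectory is denoted by $Y$, and its transition kernel by $q_t$, so that $q_t(x)\le C/\sqrt t$. With $\F_t=\sigma(\eta_{t'}:t'\le t)$, in both models
\begin{equation}\label{dual}
E[\eta_t(y)\mid\F_{t'}]=\sum_x q_{t-t'}(y-x)\,\eta_{t'}(x),\qquad t'\le t.
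\end{equation}
We write $\eta_t(I)$ for the number of particles in a set $I$. Positive constants $c,C$ may change from line to line.

\section{Case I: Nestling particle systems}\label{secI}

In this section and the next, the theorems concern drifts of opposite signs.

\begin{asm}\label{nest}
$\min(\pb,\pc)<\frac12<\max(\pb,\pc)$.
\end{asm}

\begin{thm}\label{order}
Consider (E) or (P) under Assumptions \ref{ell}, \ref{bal} and \ref{nest}, and let $0\le u<v$. There are $c,C>0$ such that for all large $n$,
\begin{equation}\label{avg}
e^{-C\sqrt n}\le\P(X_n\le un)\le e^{-c\sqrt n}.
\end{equation}
Moreover,
\begin{equation}\label{que}
\limsup_{n\to\infty}\frac1n\ln P_\eta(X_n\le un)<0,\qquad P\text{-a.s.}
\end{equation}
\end{thm}

\begin{rem}
None of the auxiliary results in this section uses Assumption \ref{nest}, and those up to Corollary \ref{upper} use only Assumption \ref{ell}.
\end{rem}

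We begin with two estimates for the particles alone.

\begin{lem}\label{conc}
Let $a:\Z\to[0,1/L]$ have sum $1$, let $Z=\sum_xa(x)\eta_t(x)$, and let $t'\le t$. Let $|h|\le R$ and $0<\e\le1$. For either choice of sign, on the event $\{\pm E[Z|\F_{t'}]\ge h\}$,
\[
P(\pm Z<h-\e\mid\F_{t'})\le e^{-c\e^2L},\qquad c=c(R)>0.
\]
The same holds without the conditioning.
\end{lem}

\begin{proof}
If $b:\Z\to\R$ is summable and has constant sign, then
\[
E\big[e^{\sum b(x)\eta_t(x)}\mid\F_{t'}\big]\le\exp\Big\{\sum_x(e^{b(x)}-1)E[\eta_t(x)|\F_{t'}]\Big\}.
\]
For (P) this follows from the independence of the particles. For (E), started from any fixed configuration, $E\prod_{x\in A}\eta_t(x)\le\prod_{x\in A}E\eta_t(x)$ for finite $A$ \cite[Proposition VIII.1.7]{Li}, and the same is true of $1-\eta_t$. Expanding the exponential in the $\eta_t(x)$ if $b\ge0$, and in the $1-\eta_t(x)$ if $b\le0$, gives the display.

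By convexity, $E[e^{\theta LZ}|\F_{t'}]\le\exp\{(e^\theta-1)L\,E[Z|\F_{t'}]\}$ for all $\theta\in\R$. Now use Chebyshev's inequality with $|\theta|$ a small multiple of $\e$. Without conditioning the $\eta_t(x)$ are independent, and the same computation applies.
\end{proof}

The next lemma uses the pairing construction of Baldasso and Teixeira \cite{BT}.

\begin{lem}\label{couple}
Fix a density $r$ and $\e\in(0,1)$. Let $\eta$ start from a configuration $\xi$ such that $s\sum_xq_S(y-x)\xi(x)\ge sr+\e$ for all $|y|\le10S$. Then $\eta$ can be coupled with a process $\eta'$ of law $P^r$ so that
\[
s\eta_t(y)\ge s\eta'_t(y)\quad\text{for all }|y|\le2S,\ 2S\le t\le3S,
\]
with a probability that tends to $1$ as $S\to\infty$, uniformly in $\xi$.
\end{lem}

\begin{proof}
If $s=1$, call $\eta$ dense and $\eta'$ sparse. If $s=-1$, exchange the names. Cut $\Z$ into cells of length $\ell=\fl{S^{1/10}}$, and run the processes independently until time $S$.

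At each time $t_k=S+k\fl{S/3}$, $k=0,1,2$, discard the pairs that have not yet met. In each cell that contains at least as many dense as sparse particles, give every unattached sparse particle its own unattached dense partner from that cell. Partners move independently until they share a site. From then on they are attached and move together.

For (P) this preserves the marginal laws. For (E), let the two processes use a common clock on every edge with an attached pair at one of its ends, and independent clocks on the other edges. Each marginal is an exclusion process, and attached pairs stay together. Two partners that have not met never use a common clock at the same time, since neither stands at the site of an attached pair. Thus they move as independent walks. In both models, given the past, a pair formed at time $t_k$ fails to meet within time $\fl{S/3}$ with probability at most $C\ell/\sqrt S\le CS^{-2/5}$.

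By \eqref{dual}, $sE\eta_{t_k}(y)\ge sr+\e-o(1)$ for $|y|\le9S$. Lemma \ref{conc} then shows that, with probability tending to $1$, all cells $I\subset[-9S,9S]$ satisfy
\[
s\eta_{t_k}(I)/\ell\ge sr+\e/2,\qquad|\eta'_{t_k}(I)/\ell-r|\le\e/2,\qquad k=0,1,2.
\]
In that case the pairing is possible in all of these cells, and $[-5S,5S]$ contains at most $CS$ sparse particles at time $S$. With probability tending to $1$, these particles stay in $[-8S,8S]$ during $[S,3S]$, and no other sparse particle visits $[-2S,2S]$ in that time. Finally, the probability that one of these $CS$ particles fails in all three rounds is at most $CS\cdot S^{-6/5}$.
\end{proof}

We now compare the local drift of the walk with a forecast of the particle density made long before. Fix an integer $S$. For $t\in S\Z$, let $D(x,t)$ be the quenched mean displacement in $S$ steps of the walk from $(x,t)$. For $j\ge0$ put
\[
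T_j=4^jS,\qquad t^{(j)}=T_j\fl{t/T_j}-2T_j,\qquad Z_j(y,t)=E[\eta_{t-S}(y)\mid\F_{t^{(j)}}].
\]
By \eqref{dual}, $Z_j(y,t)$ is the average of $\eta_{t^{(j)}}$ against $q_\tau(y-\cdot)$, for some $\tau\in[T_j,3T_j]$. Also, $Z_j=E[Z_{j-1}|\F_{t^{(j)}}]$.

\begin{prop}\label{multi}
Let $r\ne\rho_c$ be a density, $w<v(r)$ and $\e\in(0,1)$. For every sufficiently large $S$ there are $c,C>0$ with the following property. Let $J\ge1$ and $n\ge T:=T_J$. Outside an event of $P^\rho$-probability at most $Ce^{-cn/\sqrt T}$, every nearest neighbor path $(x_t)$ from the origin has at most $\e n/S$ times $t\in S\Z\cap[0,n)$ such that
\begin{equation}\label{exc}
D(x_t,t)<wS,\quad\text{although}\quad sZ_J(y,t)\ge sr+2\e\ \text{ for all }|y-x_t|\le11S.
\end{equation}
\end{prop}

\begin{proof}
We choose tolerances that are of order one at both ends of the range of scales:
\[
\e_j=\frac\e{30}\,2^{-\min(j,J-j)/4},\qquad h_j=sr+\e+\sum_{i=1}^j\e_i,\qquad0\le j\le J.
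\]
Then $\sum_j\e_j\le\e/2$. A $j$-block is a set $[aT_j,(a+1)T_j)\times[iT_j,(i+1)T_j)$ with $a,i\in\Z$, and $i$ is its row. We call it \emph{faulty} if it contains a point $(x,t)$, $t\in S\Z$, such that
\begin{itemize}
\item for $j\ge1$: $sZ_j(y,t)\ge h_j$ and $sZ_{j-1}(y,t)<h_{j-1}$ for some $|y-x|\le11S$;
\item for $j=0$: $D(x,t)<wS$, and $sZ_0(y,t)\ge h_0$ for all $|y-x|\le11S$.
\end{itemize}
By descending through the scales, we see that \eqref{exc} forces $(x_t,t)$ to lie in a faulty $j$-block for some $j\le J$.

The event that a given $j$-block in row $i$ is faulty belongs to $\F_{(i+1)T_j}$. Let $\pi_j$ be the essential supremum of its conditional probability given $\F_{(i-2)T_j}$. Lemma \ref{conc} and a union bound give
\begin{equation}\label{pij}
\pi_j\le CT_j^2\exp\{-c\e_j^2\sqrt{T_j}\},\qquad j\ge1,
\end{equation}
with constants independent of $S$ and $J$. Lemma \ref{couple} and \eqref{mono} give
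\[
\pi_0\le P^r\Big(\min_{0\le x<S}D(x,0)<wS\Big)+o(1),\qquad S\to\infty.
\]
The right side tends to zero. Indeed, $D(0,0)/S\to v(r)$ in $L^1(P^r)$ by \eqref{LLN}. Moreover, \eqref{mono} gives $D(x,0)\ge D(x',0)-(x-x')$ when $x-x'$ is even and nonnegative. So it is enough to control $D(x',0)$ on a grid whose number of points does not depend on $S$.

Let $N_j=\cl{n/T_j}$. For a path from the origin, the sequence $a_i=\fl{x_{iT_j}/T_j}$, $i<N_j$, has at most $3^{N_j}$ possible values. Given $a_i$, the path can meet only three $j$-blocks of row $i$. If it meets faulty blocks in at least $\e_jN_j$ rows, then at least a third of these rows are congruent modulo $3$, and for such rows we can condition successively. Hence the probability that this happens for some path is at most
\begin{equation}\label{count}
3^{N_j}\,4^{N_j}\,\pi_j^{\e_jN_j/3}.
\end{equation}
For $j=0$ and large $S$, this is at most $e^{-n/S}$. For $j\ge1$ we have $\e_j^3\sqrt{T_j}\ge c\sqrt S\,2^{j/4}$. So for large $S$, uniformly in $j$ and $J$, the exponential in \eqref{pij} absorbs the other factors, and \eqref{count} is at most
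\[
\exp\{-c\e_j^3n/\sqrt{T_j}\}\le\exp\{-c\,2^{(J-j)/4}n/\sqrt T\}.
\]
These bounds sum to at most $Ce^{-cn/\sqrt T}$. On the complementary event, every path lies in a faulty block at no more than $\sum_j\e_jN_jT_j/S\le\e n/S$ of the times in question.
\end{proof}

\begin{cor}\label{upper}
Let $r\ne\rho_c$ and $\rho$ be densities. If $sr<s\rho$ and $u<v(r)$, then
\[
P^\rho\big(P_\eta(X_n\le un)>e^{-cn}\big)\le Ce^{-c\sqrt n}\qquad\text{and}\qquad\P^\rho(X_n\le un)\le Ce^{-c\sqrt n}.
\]
If $sr>s\rho$ and $u>v(r)$, the same bounds hold for $\{X_n\ge un\}$.
\end{cor}

\begin{proof}
Choose $w<v(r)$ and $\e>0$ with $u<w-3\e$ and $s\rho\ge sr+3\e$. Apply Proposition \ref{multi} with $n/4<T\le n$. By Lemma \ref{conc}, outside an event of probability $Cn^2e^{-c\sqrt n}$, we have $sZ_J(y,t)\ge sr+2\e$ for all $|y|\le2n$ and $t\in S\Z\cap[0,n)$. Outside both exceptional events, every path satisfies $\sum_tD(x_t,t)\ge(w-2\e)n-O(S)$. Under $P_\eta$ the variables $X_{t+S}-X_t-D(X_t,t)$ are bounded martingale differences. Azuma's inequality gives the first bound, and the second follows from it. For the last assertion, reflect $\Z$. This replaces $\pb,\pc,s$ by $1-\pb,1-\pc,-s$.
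\end{proof}

To reach every $u<v$ we need one-sided continuity of the speed. It follows from the lateral decoupling used in \cite{HKT}.

\begin{lem}\label{cont}
Under Assumptions \ref{ell} and \ref{bal}, $v(r)\to v$ as $r\to\rho$ with $sr<s\rho$.
\end{lem}

\begin{proof}
Fix $r_1$ strictly between $\rho_c$ and $\rho$. Corollary \ref{upper} at density $r_1$, together with \eqref{mono}, gives $u>0$ such that $\P^r(X_k\le uk)\le Ce^{-c\sqrt k}$ for all $r$ between $r_1$ and $\rho$. All estimates below are uniform in these $r$. An event is called negligible if its probability decays faster than every power of $n$.

Let $L=4\cl{n^{3/4}}$ and $L'=2\cl{L/u}$. Let $\Delta_y$ be the displacement in $n$ steps of the walk from $(y+L,n+L')$. A union bound over space-time starting points shows that, outside a negligible event, $X_{n+L'}\ge X_n+L$, and neither $X$ nor any of these walks with $|y|\le n$ backtracks by $L/4$ before time $3n$. Then \eqref{mono} gives $X_{2n+L'}\ge X_n+\Delta_{X_n}$.

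Up to a negligible event, $\ind{X_n=y}$ is determined by $(\eta,U)$ on $(-\infty,y+L/4]\times[0,3n]$, and $\Delta_y$ is determined by $(\eta,U)$ on $[y+3L/4,\infty)\times[0,3n]$. Since $L\gg\sqrt n$, these two pieces agree with independent pieces outside a negligible event. To see this in (P), separate the particles according to the side of $y+L/2$ on which they start. In (E), suppress the swaps across one edge at $y+L/2$. Summing over $y$, we get $\E^r\Delta_{X_n}=\E^rX_n+o(1)$, and so
\[
\E^rX_{2n}\ge2\E^rX_n-Cn^{3/4}.
\]
Iteration yields $v(r)\ge\E^rX_n/n-Cn^{-1/4}$. For fixed $n$ the right side is continuous in $r$. Letting $r\to\rho$ and then $n\to\infty$ gives $\liminf v(r)\ge v$. The inequality $v(r)\le v$ follows from \eqref{mono}.
\end{proof}

The simplest trap is an interval that no particle enters.

\begin{lem}\label{vacant}
Let Assumptions \ref{ell} and \ref{bal} hold, and let $\pc\le\frac12$. For even $T$ there is an event $G_T\subset\{X_T\le0\}$ with $\P(G_T)\ge e^{-C\sqrt T}$. If $\pc=\frac12$, then on $G_T$ the walk meets no particle up to time $T$, and $X_T=0$. In model (P), $\ln\P(G_T)\sim-2\rho\sqrt{T/\pi}$, and for $0\le u<v$,
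\begin{equation}\label{vaclb}
\liminf_{n\to\infty}\frac1{\sqrt n}\ln\P(X_n\le un)\ge-\frac{2\rho}{\sqrt\pi}\sqrt{1-u/v}.
\end{equation}
\end{lem}

\begin{proof}
Let $L=\cl{T^{1/3}}$, and let $X^0$ be the simple symmetric walk driven by the $U_{x,t}$. Let $G_T$ be the event that $[-L,L]$ is vacant throughout $[0,T]$, that $X^0$ stays in $[-L,L]$ up to time $T$, and that $X^0_T=0$. On $G_T$ we have $X\le X^0$ up to time $T$, with equality if $\pc=\frac12$.

The conditions on $X^0$ are independent of $\eta$ and have probability at least $e^{-C(T/L^2+L)}$. Let $R$ be $2L$ plus the expected number of sites visited by $Y$ up to time $T$. In (P), the vacancy has probability $e^{-\rho R}$, and $R\sim2\sqrt{T/\pi}$. In (E), it has probability $E[(1-\rho)^N]$, where $N$ counts the sites whose initial content is brought to $[-L,L]$ by the swaps. Since $EN=R\le C\sqrt T$, Jensen's inequality bounds this below by $e^{-C\sqrt T}$.

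For $u=0$, \eqref{vaclb} follows at once, with one more step to the left if $n$ is odd. For $u>0$, take $T\sim(1-u/v+\delta)n$ with $\delta>0$ small. Conditioning on $G_T$ only removes particles, and it does not affect the $U_{x,t}$ with $t\ge T$. Here $s=1$, so \eqref{mono} and \eqref{LLN} give $\P(X_n\le un\mid G_T)\to1$. Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
Lemma \ref{cont} provides $r$ with $sr<s\rho$ and $v(r)>u$. Corollary \ref{upper} then gives the upper bound in \eqref{avg} and, by the Borel--Cantelli lemma, \eqref{que}. In model (E) we may exchange particles and holes to arrange $\pc<\frac12$, and the lower bound follows from Lemma \ref{vacant}. In model (P) it is contained in Theorem \ref{exact} below.
\end{proof}

\section{Case I continued: The constant for independent particles}\label{secK}

This section concerns model (P). Let $B$ be a Brownian motion with variance $\frac12$ per unit time, let $Q_B=\int P_x\,dx$ be its law started from Lebesgue measure, and let $\mathcal L$ be its occupation density at $0$. For step functions $\lambda$ on $[0,1]$ define
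\[
W(\lambda)=Q_B\Big[1-e^{-\int_0^1\lambda(t)\,d\mathcal L_t}\Big],\qquad K(r)=\sup_{\lambda:\ s\lambda\ge0}\Big\{\rho W(\lambda)-r\int_0^1\lambda(t)\,dt\Big\}.
\]
Under Assumption \ref{nest} we have $\rho_c<\infty$, by the result of \cite{HHSST} quoted after \eqref{LLN}.

\begin{thm}\label{exact}
Consider (P) under Assumptions \ref{ell}, \ref{bal} and \ref{nest}. Then $0<K(\rho_c)<\infty$, and for $0\le u<v$,
\[
\lim_{n\to\infty}\frac1{\sqrt n}\ln\P(X_n\le un)=-K(\rho_c)\sqrt{1-u/v}.
\]
\end{thm}

\begin{rem}
The proof shows that it is optimal to hold the density at one place at the value $\rho_c$ for a time $(1-u/v)n$. This requires removing particles if $s=1$, and adding particles if $s=-1$.
\end{rem}

We first collect the properties of $W$. With $g(t)=(\pi t)^{-1/2}$, Kac's moment formula gives
\begin{equation}\label{kac}
W(\lambda)=\sum_{m\ge1}(-1)^{m-1}\int_{0<t_1<\dots<t_m<1}\ \prod_{i=1}^m\lambda(t_i)\prod_{i=2}^mg(t_i-t_{i-1})\,dt.
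\end{equation}
The $m$-th term has modulus at most $\|\lambda\|_\infty^m/\Gamma(\frac{m+1}2)$.

If $\lambda\ge0$, then $W(\lambda)$ is at most the mean length $2/\sqrt\pi$ of the range of $B$, and large constants $\lambda$ approach this value. Thus $K(0)=2\rho/\sqrt\pi$ when $s=1$. If $\lambda\le0$, all terms of \eqref{kac} are nonpositive, so $W(\lambda)\le-c(\int\lambda)^2$. In both cases $K$ is finite and convex, hence continuous on $(0,\infty)$. Testing with small constants $\lambda$ shows that $K(r)>0$ when $sr<s\rho$.

The particle trajectories form a Poisson process with intensity $\rho Q$, where $Q$ is the sum over $x\in\Z$ of the laws of the two-sided walk $Y$ with $Y_0=x$. The measure $Q$ is invariant under time shifts. We use two approximations of $W$. For an integer $T$ let
\[
A(Y)=\frac1{\sqrt T}\sum_{t=0}^{T-1}\lambda(t/T)\ind{Y_t=0},\qquad W_T(\lambda)=\frac1{\sqrt T}\,Q[1-e^{-A}].
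\]
For $b>0$ and an integer $k$, let $I$ be the centered interval of length $b/\sqrt k$, and put
\begin{equation}\label{Wk}
\theta_j=\frac{\lambda(j/k)}{b\sqrt k},\qquad W^{(k)}(\lambda)=Q_B\Big[1-\exp\Big\{-\sum_{j=1}^k\theta_j\ind{B_{j/k}\in I}\Big\}\Big].
\end{equation}

\begin{lem}\label{Wlem}
(i) For every step function $\lambda$ and every $b>0$, we have $W_T(\lambda)\to W(\lambda)$ and $W^{(k)}(\lambda)\to W(\lambda)$. Moreover, $Q[e^{2|A|};Y_t=y]$ is bounded uniformly in $T,t,y$.

(ii) Let $\lambda$ have constant sign, let $t_{j+1}-t_j\ge1/k$, and let $I_1,\dots,I_k$ be translates of $I$. Then
\[
Q_B\Big[1-\exp\Big\{-\sum_{j=1}^k\theta_j\ind{B_{t_j}\in I_j}\Big\}\Big]\ge W^{(k)}(\lambda).
\]
\end{lem}

\begin{proof}
(i) Write each factor $e^{-\theta\mathbf 1}$ as $1-(1-e^{-\theta})\mathbf 1$, expand the product, and use the Markov property. The terms of degree $m$ form a Riemann sum for the $m$-th term of \eqref{kac}. In this sum $g(t)$ is replaced by $\sqrt T\,q_{tT}(0)$ in the case of $W_T$, and by Gaussian densities between points of $I$ in the case of $W^{(k)}$. These kernels are at most $g(t)$, and they converge to $g(t)$ uniformly for $t$ away from $0$. Since $g$ is decreasing, the sums are bounded by $C^m/\Gamma(\frac{m+1}2)$, and dominated convergence applies. The same expansion, forward and backward from time $t$, bounds the exponential moment.

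(ii) Split each increment $B_{t_{j+1}}-B_{t_j}$ into an increment over a time $1/k$ and an independent remainder. Conditioning on the remainders only translates the intervals, so we may assume that $t_j=j/k$.

For $\lambda\ge0$ we use the rearrangement inequality of Peres and Sousi \cite{PS}, in the form given by Drewitz, Sousi and Sun \cite{DSS}. It states that for $V_j:\R\to[0,1]$, the quantity $Q_B[1-\prod_j(1-V_j(B_{t_j}))]$ does not increase when each $V_j$ is replaced by its symmetric decreasing rearrangement. Take $V_j=(1-e^{-\theta_j})\mathbf 1_{I_j}$.

For $\lambda\le0$, the expansion is a combination, with nonpositive coefficients, of terms $Q_B[B_{t_j}\in I_j\text{ for all }j\in F]$. By the Brascamp--Lieb--Luttinger inequality \cite{BLL}, each such term is largest when the intervals are centered.
\end{proof}

The upper bound does not need Assumption \ref{nest}, and it will be used again in Section \ref{secII}.

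\begin{prop}\label{sharpub}
Consider (P) under Assumptions \ref{ell} and \ref{bal}, with $\rho_c<\infty$. For $0\le u<v$,
\[
\limsup_{n\to\infty}\frac1{\sqrt n}\ln\P(X_n\le un)\le-K(\rho_c)\sqrt{1-u/v}.
\]
\end{prop}

\begin{proof}
Fix $r_1$ strictly between $\rho_c$ and $\rho$, and put $w_1=v(r_1)/2>0$. Fix $w\in(u,v)$. By Lemma \ref{cont} there is $r_2\ne\rho_c$ with $sr_2<s\rho$ and $v(r_2)>w$. Let $\e>0$ be small, with $s\rho\ge sr_2+4\e$.

Apply Proposition \ref{multi} to both $(r_1,w_1)$ and $(r_2,w)$, with a common $S$. Given a large $M$, choose $T=T_J$ with $M\le n/T<4M$. The two exceptional events have probability at most
\begin{equation}\label{super}
Ce^{-c\sqrt{Mn}},\qquad\text{with $c$ independent of $M$.}
\end{equation}
We work outside these events. Every path then has at most $2\e n/S$ \emph{exceptional times}, meaning times at which \eqref{exc} holds for one of the two pairs.

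\smallskip\noindent\emph{Step 1: Blocked periods.}
Period $i$ is the time interval $[iT,(i+1)T)\cap[0,n)$. Cut $\Z$ into cells of length $\ell=\fl{b\sqrt T}$, and keep those that meet $[-5n,5n]$. The density of a cell $I$ for period $i$ is $d_i(I)=\eta_{(i-2)T}(I)/\ell$. Put $r=r_1+3s\e$. We call period $i$ \emph{blocked} if $sd_i(I)<sr$ for some cell $I$. We call a cell \emph{unusual} for period $i$ if $|d_i(I)-\rho|>\e$.

For each $i$ the cell counts are independent Poisson variables. So we may assume that every period has at most $\ln n$ unusual cells, and no cell of density above $n$. The probability that this fails is at most $CM\{(Cne^{-c\ell})^{\ln n}+ne^{-n}\}$, which is negligible on the exponential scale $\sqrt n$.

For $\tau\ge T$ the kernel $q_\tau$ is unimodal, so
\[
\sum_I\ell\,\Big(\max_{x\in I}q_\tau(y-x)-\min_{x\in I}q_\tau(y-x)\Big)\le2\ell q_\tau(0)\le2b.
\]
Fix $b$ small, independently of $M$. Then for large $n$, $|y|\le2n$, and $t\in S\Z$ in period $i$, we have:
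\begin{itemize}
\item[(a)] if period $i$ is not blocked, then $sZ_J(y,t)\ge sr_1+2\e$;
\item[(b)] if no unusual cell is within distance $n^{2/3}$ of $y$, then $sZ_J(y,t)\ge sr_2+2\e$.
\end{itemize}
For (b) we also used that $q_\tau(z)\le e^{-cn^{1/3}}$ when $\tau\le3n$ and $|z|\ge n^{2/3}$.

\smallskip\noindent\emph{Step 2: A slowdown requires many blocked periods.}
Let $N_i$ be the set of points within distance $2n^{2/3}$ of the unusual cells of period $i$. Let $\chi_i(x)=(1-n^{-2/3}\operatorname{dist}(x,N_i))^+$, and define
\[
\phi_i=\begin{cases}1-\chi_i&\text{if period $i$ is blocked,}\\1+\chi_i/w_1&\text{otherwise.}\end{cases}
\]
This function has Lipschitz constant $O(n^{-2/3})$, and $\int|\phi_i-1|=O(n^{2/3}\ln n)$. Let $i(t)=\fl{t/T}$. Applying Taylor's formula to a primitive of $\phi_i$ in each period gives
\begin{equation}\label{taylor}
\sum_{t\in S\Z\cap[0,n)}\phi_{i(t)}(X_t)\,(X_{t+S}-X_t)=X_n+o(n).
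\end{equation}

Let $t$ be a non-exceptional time in period $i$. If $X_t\notin N_i$, then $D(X_t,t)\ge wS$ by (b). If $X_t\in N_i$ and the period is not blocked, then $D(X_t,t)\ge w_1S$ by (a). If $X_t\in N_i$ and the period is blocked, then $\phi_i(X_t)=0$. In every case,
\[
\phi_i(X_t)D(X_t,t)\ge wS\,\ind{\text{period $i$ is not blocked}}.
\]
At exceptional times the left side is at least $-(1+1/w_1)S$.

The $\phi_i$ depend only on $\eta$, so Azuma's inequality applies to \eqref{taylor} under $P_\eta$. Let $\kappa$ be the number of blocked periods, and let $C_1=5+2/w_1$. Outside an event of probability $e^{-cn}$, we obtain
\[
X_n\ge w(n-\kappa T)-C_1\e n.
\]
Thus $X_n\le un$ forces $\kappa\ge k:=\cl{an/T}$, where $a=1-(u+C_1\e)/w$. This is positive for small $\e$.

\smallskip\noindent\emph{Step 3: The cost of $k$ blocked periods.}
For fixed $M$ there are polynomially many choices of times $t_1<\dots<t_k$ of the form $(i-2)T$ and of cells $I_1,\dots,I_k$. Fix one choice. Let $s\lambda\ge0$, and take $\theta_j$ from \eqref{Wk}. Chebyshev's inequality and the Laplace functional of the Poisson process give
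\[
\ln P\big(s\eta_{t_j}(I_j)<sr\ell\text{ for all }j\big)\le r\ell\sum_j\theta_j-\rho\,Q\Big[1-e^{-\sum_j\theta_j\ind{Y_{t_j}\in I_j}}\Big].
\]
Rescale time by $kT$ and space by $\sqrt{kT}$. Expand the last exponential into finitely many terms, and apply the local limit theorem to each. This shows that the $Q$-integral is $\sqrt{kT}$ times its Brownian counterpart, with an error $o(\sqrt n)$ that is uniform in the choice made. By Lemma \ref{Wlem}(ii), the right side is at most
\[
-\sqrt{kT}\Big(\rho W^{(k)}(\lambda)-\frac rk\sum_{j=1}^k\lambda(j/k)\Big)+o(\sqrt n).
\]
Recall that $kT\ge an$ and $k\ge aM$. Let $n\to\infty$ and then $M\to\infty$. By \eqref{super} and Lemma \ref{Wlem}(i),
\[
\limsup_{n\to\infty}\frac1{\sqrt n}\ln\P(X_n\le un)\le-\sqrt a\,\Big(\rho W(\lambda)-r\int_0^1\lambda\Big)
\]
whenever the bracket is positive. Otherwise this bound is trivial. Finally let $\e\to0$, $w\to v$ and $r_1\to\rho_c$, in this order, and optimize over $\lambda$.
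\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Only the lower bound remains. If $\rho_c=0$, then $s=1$ and the bound is \eqref{vaclb}. So suppose that $\rho_c>0$, and choose positive $r,r'$ with $sr<sr'<s\rho_c$. By \eqref{LLN} and the last assertion of Corollary \ref{upper},
\begin{equation}\label{wall}
\P^{r'}(X_S\ge0)\le Ce^{-c\sqrt S}\qquad\text{for all }S.
\end{equation}

Fix a small $\delta>0$, and an integer $m$ with $2r/(\delta m)<|r-r'|$. Identify functions that are constant on each interval $[\frac{j-1}m,\frac jm)$ with vectors in $\R^m$. Let $\lambda$ maximize $\rho W(\lambda)-r\int\lambda$ among such functions with $s\lambda\ge0$. The bounds after \eqref{kac} show that a maximizer exists. It satisfies
\begin{equation}\label{kkt}
s\rho\,\partial_jW(\lambda)\le sr/m\quad(1\le j\le m),\qquad\rho\,\lambda\cdot\nabla W(\lambda)=r\int_0^1\lambda.
\end{equation}
The functions $W_T$ and $W$ are concave and differentiable on $\R^m$. Hence Lemma \ref{Wlem}(i) implies $\nabla W_T(\lambda)\to\nabla W(\lambda)$. Also,
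\begin{equation}\label{grad}
\partial_jW_T(\lambda)=\frac1T\sum_{t:\ t/T\in[\frac{j-1}m,\frac jm)}Q[e^{-A};Y_t=0].
\end{equation}

Let $S=2\cl{n^{1/8}}$. Let $t_*$ be the largest multiple of $S$ not exceeding $n\min(1,1-u/v+\delta)$. Put $T=\cl{t_*/(1-\delta)}$ and $h=\fl{\delta T}$. We tilt the intensity $\rho Q$ of the trajectories to $\rho fQ$, where
\[
f(Y)=\frac1h\sum_{\tau=0}^{h-1}e^{-A(Y_{\cdot-\tau})},
\]
and we write $\tilde\P$ for the resulting averaged law. By convexity, the shift invariance of $Q$, and \eqref{kkt}, the relative entropy $H$ of $\tilde\P$ with respect to $\P$ satisfies
\begin{align}
H\le\rho\,Q[f\ln f-f+1]&\le\rho\,Q[1-e^{-A}-Ae^{-A}]\nonumber\\
&=\rho\sqrt T\,\big(W_T(\lambda)-\lambda\cdot\nabla W_T(\lambda)\big)\le(K(r)+o(1))\sqrt T.\label{ent}
\end{align}

We next examine the tilted density at the origin. For $0\le t\le t_*$, the quantity $Q[f;Y_t=0]$ is the average of $Q[e^{-A};Y_{t'}=0]$ over $t\le t'<t+h$. This window meets at most $\delta m+2$ of the $m$ ranges in \eqref{grad}, and it contains at least $\delta m-2-o(1)$ of them. So \eqref{kkt} and the choice of $m$ give $c_0>0$ such that for large $n$,
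\begin{equation}\label{dens}
s\rho\,Q[f;Y_t=0]\le sr'-c_0,\qquad0\le t\le t_*.
\end{equation}

Let $\gamma$ be a piece of trajectory on $[t,t+S]$ with $|\gamma_t|\le2S$. A trajectory conditioned to follow $\gamma$ can be coupled with one conditioned on $Y_t=0$ so that they agree outside $[t-T^{1/3},t+T^{1/3}]$, except with probability $O(ST^{-1/6})=o(1)$. When they agree, their values of $A$, and of each shift of $A$, differ by $O(T^{-1/6})$. The exponential moment bound in Lemma \ref{Wlem}(i) and the Cauchy--Schwarz inequality therefore give, uniformly in $t$ and $\gamma$,
\[
Q[f\mid Y\text{ follows }\gamma]=Q[f;Y_t=0]+o(1).
\]
By \eqref{dens}, the tilted intensity of every such piece is at most its intensity under $P^{r'}$ if $s=1$, and at least that intensity if $s=-1$. The first $S$ steps of the walk from $(0,t)$ see only these pieces. Hence \eqref{mono} and \eqref{wall} show that, under $\tilde\P$, this walk is to the right of $0$ at time $t+S$ with probability at most $Ce^{-c\sqrt S}$. A union bound over $t\in S\Z\cap[0,t_*)$, followed by \eqref{mono}, gives
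\[
\tilde\P(X_{t_*}\le0)\to1.
\]

Suppose that $u>0$ and $\delta<u/v$. Since $s(f-1)\le0$, the tilted system $\tilde\eta$ can be coupled with $\eta$ so that $s\tilde\eta\le s\eta$. Comparing with the walk in $\eta$ from $(0,t_*)$ and using \eqref{LLN}, we get $\tilde\P(X_n\le un)\to1$. The entropy inequality $\ln\P(G)\ge-(H+\ln2)/\tilde\P(G)$ and \eqref{ent} now yield
\[
\liminf_{n\to\infty}\frac1{\sqrt n}\ln\P(X_n\le un)\ge-K(r)\sqrt{\frac{1-u/v+\delta}{1-\delta}}.
\]
For $u=0$ the same bound follows by taking $G=\{X_{t_*}\le0\}$, because then $\P(X_n\le0)\ge c^S\,\P(G)$. Letting $\delta\to0$ and $r\to\rho_c$ completes the proof.
\end{proof}

\section{Case II: Marginally nestling particle systems}\label{secII}

We return to both models, and now let the vacant sites be fair.

\begin{asm}\label{mn}
$\pc=\frac12<\pb<1$.
\end{asm}

Here $s=1$ and the speed is never negative. So \eqref{LLN} gives $\rho_c=0$, and Assumption \ref{bal} holds at every density.

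\begin{thm}\label{marg}
Under Assumption \ref{mn}, the bounds \eqref{avg} and \eqref{que} hold in both models for $0\le u<v$. In model (P),
\[
\lim_{n\to\infty}\frac1{\sqrt n}\ln\P(X_n\le un)=-\frac{2\rho}{\sqrt\pi}\sqrt{1-u/v}.
\]
\end{thm}

\begin{rem}
For $u=0$, this is the rate at which a walk survives when the particles kill it \cite{DGRS}. On this scale it makes no difference that they only push it, however weakly.
\end{rem}

\begin{proof}
The upper bound in \eqref{avg}, and \eqref{que}, follow from Corollary \ref{upper} and Lemma \ref{cont}. The sharp upper bound is Proposition \ref{sharpub}, with $K(0)=2\rho/\sqrt\pi$. Both lower bounds follow from Lemma \ref{vacant}.
\end{proof}

\section{Case III: Non-nestling particle systems}\label{secIII}

In the last case every site pushes the walk to the right.

\begin{asm}\label{nn}
$\frac12<\pc<\pb<1$.
\end{asm}

A return to the origin is now exponentially unlikely, and the particles appear only in the second-order term.

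\begin{thm}\label{nonn}
Under Assumption \ref{nn}, define $R_n$ by
\[
\P(X_{2n}=0)=\big(4\pc(1-\pc)\big)^ne^{-R_n}.
\]
In both models, $c\sqrt n\le R_n\le C\sqrt n$ for large $n$. In model (P), $R_n\sim\rho\sqrt{8n/\pi}$.
\end{thm}

The reduction to Case II is the change of measure of \cite[Lemma 4.2]{GP}, which still works when the environment moves. Define
\[
\beta=\frac12\Big(\frac\pb\pc+\frac{1-\pb}{1-\pc}\Big),\qquad\hat p_\circ=\frac12,\qquad\hat p_\bullet=\frac{\pb}{2\beta\pc}.
\]
Assumption \ref{nn} gives $\beta\in(0,1)$ and $\hat p_\bullet\in(\frac12,1)$. Thus the averaged law $\hat\P$ with these parameters satisfies Assumption \ref{mn}.

\begin{lem}\label{com}
Let $V_n=\#\{0\le t<2n:\eta_t(X_t)\ge1\}$. Then
\[
\P(X_{2n}=0)=\big(4\pc(1-\pc)\big)^n\,\hat\E\big[\beta^{V_n};X_{2n}=0\big].
\]
\end{lem}

\begin{proof}
Fix $\eta$. At a vacant site, the ratio of the original to the new transition probability is $2\pc$ for a step to the right and $2(1-\pc)$ for a step to the left. At an occupied site both ratios are multiplied by $\beta$. A path that ends at the origin has $n$ steps of each kind. Multiply the ratios, sum over such paths, and average over $\eta$.
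\end{proof}

\begin{proof}[Proof of Theorem \ref{nonn}]
Let $G_{2n}$ be the event of Lemma \ref{vacant} for the new parameters. On this event $V_n=0$ and $X_{2n}=0$. Lemma \ref{com} therefore gives
\[
\hat\P(G_{2n})\le e^{-R_n}\le\hat\P(X_{2n}\le0).
\]
Apply Lemma \ref{vacant} on the left and Theorem \ref{marg} on the right.
\end{proof}

\section{Further Questions}\label{secF}

Proposition \ref{multi} holds for the exclusion process, but the computation of the constant uses the independence of the particles. The main obstacle is Lemma \ref{Wlem}(ii), which says that a trap is cheapest when it neither moves nor pauses. We do not have such an inequality for (E). We nevertheless expect the same strategy to be optimal.

\begin{con}
Theorem \ref{exact} holds for (E), provided that $\rho W(\lambda)$ in the definition of $K$ is replaced by
\[
-\lim_{T\to\infty}\frac1{\sqrt T}\ln E\exp\Big\{-\frac1{\sqrt T}\int_0^T\lambda(t/T)\,\eta_t(0)\,dt\Big\}.
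\]
\end{con}

\end{document}
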